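\documentclass{article}
\usepackage{amssymb,amsmath}

\def\qed{\hfill$\square$}
\def\tr{\triangleright}
\def\Z{\mathbb{Z}}
\def\Inn{\mathrm{Inn}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1.}\quad}%
{\qed\par\medskip}

\title{\Large \textbf{The inner automorphism group annihilates torsion\\
in the homology of a connected quandle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the order of the inner automorphism group of a finite connected
quandle annihilates the torsion in its rack and quandle homology in every
degree. The bound is attained, and it fails for a disconnected quandle with five
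elements. The proof uses chains which are compatible with automorphisms in a
sense similar to that required of Boltzmann weights at virtual crossings. It also gives bounds
independent of the degree for the Yang-Baxter homology of many finite biquandles.
\end{abstract}

\textsc{Keywords:} Finite quandles, quandle homology, torsion, virtual
biquandles, Yang-Baxter homology

\textsc{2020 MSC:} 57K12, 55N35, 16T25

\section{\large \textbf{Introduction}}

In \cite{FRS} and \cite{CJKLS}, homology theories are defined for racks and
quandles, and their cocycles yield invariants of knots and knotted surfaces. For
a finite quandle $X$ the free part of the homology is known \cite{EG,LN}. For a
connected quandle, all of the information in the cocycle invariants comes from
the torsion.

The order of a finite group annihilates its homology in every positive degree,
and it is natural to look for a number which does the same for the torsion of a
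finite quandle. In \cite{LN} the torsion of $H_n$ is shown to be annihilated by
$|X|^n$ for a class of finite racks. In \cite{EG} it is shown for all finite
racks that only primes dividing the order of the inner automorphism group
$\Inn(X)$ occur. Neither result gives a bound independent of $n$.

Such bounds have been found for special families: the dihedral quandle of order
three \cite{NP1}, those of odd prime order \cite{C,N}, and then all quasigroup
quandles, for which Przytycki and Yang proved that $|X|$ annihilates the torsion
\cite{PY1}. The number $|X|$ does not work for connected quandles in general,
since one with six elements has $H_3^Q\cong\Z_{24}$ \cite{CKS}. In \cite{PY2} a
further class, the $m$-almost quasigroup quandles, is treated. This line of work
leaves the question of whether $|\Inn(X)|$ is the right analogue of the order of
a group. To our knowledge, it was not known whether the torsion of an arbitrary
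finite connected quandle has any bound independent of the degree.

In this paper we answer the question. \textit{For every finite connected quandle
$X$ and every $n$, the number $|\Inn(X)|$ annihilates the torsion of $H_n^R(X)$
and of $H_n^Q(X)$} (corollary \ref{cor:main}). For disconnected quandles the
answer is no, and even $|X|!$ can fail (proposition \ref{prop:counter}). We do
not determine whether every disconnected finite quandle has some bound
independent of $n$.

Our argument has a parallel in the treatment of virtual crossings by Ceniceros and Nelson
\cite{CN}. There a strand which crosses others virtually applies an automorphism
$S$ to their colors, and it can slide past a classical crossing without changing
that crossing's weight when the weight is invariant under $S$. In the rack
complex, each entry of a tuple acts on the entries before it in the same way. We
construct a family of $2$-chains which is compatible with all of these
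automorphisms at once. Inserting it at the front of a tuple gives a chain
homotopy in all degrees.

The paper is organized as follows. In section 2 we recall quandle homology. In
section 3 we introduce compatible fillings, and in section 4 we use them to bound
the torsion. In section 5 we extend the bound to Yang-Baxter homology. Section 6
contains examples, including the disconnected one, and section 7 lists some open
questions.

\section{\large \textbf{Quandles and their homology}}

All permutations act on the right, and all quandles are finite and nonempty.

\begin{definition}\textup{
A \textit{quandle} is a set $X$ with an operation $\tr$ such that each map
$x\mapsto x\tr y$ is a permutation of $X$, and
\[x\tr x=x,\qquad (x\tr y)\tr z=(x\tr z)\tr(y\tr z)\]
for all $x,y,z\in X$. These permutations generate the \textit{inner automorphism
group} $\Inn(X)$. The quandle is \textit{connected} if $\Inn(X)$ is transitive
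on $X$.}
\end{definition}

It will be convenient to let the first entry of a tuple range over other sets.

\begin{definition}\textup{
An \textit{$X$-set} is a finite set $W$ with a permutation $w\mapsto w\tr y$ for
each $y\in X$, such that $(w\tr y)\tr z=(w\tr z)\tr(y\tr z)$. We write $G_W$ for
the group of permutations of the disjoint union $W\sqcup X$ generated by the maps
$\tr y$, and $O_W$ for the set of its orbits in $W$. The orbit of $w$ is denoted
$[w]$.}
\end{definition}

In particular $X$ is an $X$-set, and $G_X=\Inn(X)$.

For $n\ge1$, let $C_n(W)$ be the free abelian group on $W\times X^{n-1}$. For a
tuple $\mathbf{x}=(x_1,\dots,x_n)$ put
\begin{eqnarray*}
d_i^0\mathbf{x}&=&(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
d_i^1\mathbf{x}&=&(x_1\tr x_i,\dots,x_{i-1}\tr x_i,x_{i+1},\dots,x_n),
\end{eqnarray*}
and let
\[\partial\mathbf{x}=\sum_{i=2}^n(-1)^i(d_i^0\mathbf{x}-d_i^1\mathbf{x}).\]
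This makes $C_*(W)$ a chain complex, whose homology we denote by $H_n(W)$. The
diagonal action of $G_W$ on tuples commutes with $\partial$. Note that
\begin{equation}\label{eq:two}
\partial(w,y)=(w)-(w\tr y).
\end{equation}

The \textit{rack complex} $C_*$ has $C_n=C_n(X)$ for $n\ge1$ and $C_0=\Z$,
generated by the empty tuple, with $\partial=0$ on $C_1$. Its homology is the
\textit{rack homology} $H_n^R(X)$. Since $d_1^0=d_1^1$, we may start the sum
defining $\partial$ at $i=1$ in this complex.

Tuples with two equal adjacent entries span the \textit{degenerate} subcomplex of
$C_*$. The homology of the quotient is the \textit{quandle homology} $H_n^Q(X)$.
We will use one result from the literature.

\begin{theorem}[Litherland and Nelson \cite{LN}]\label{thm:LN}
For every quandle $X$, the natural map $H_n^R(X)\to H_n^Q(X)$ is a split
surjection.
\end{theorem}

Write $u\cdot\mathbf{v}$ for concatenation of tuples, extended bilinearly. If
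$u\in C_k(W)$ and $\mathbf{v}=(v_1,\dots,v_m)\in X^m$, then separating the first
$k$ faces from the others gives
\begin{equation}\label{eq:prod}
\partial(u\cdot\mathbf{v})=(\partial u)\cdot\mathbf{v}
+(-1)^k\sum_{j=1}^m(-1)^j
\left(u\cdot d_j^0\mathbf{v}-(u\tr v_j)\cdot d_j^1\mathbf{v}\right),
\end{equation}
where $\tr v_j$ acts diagonally on $u$.

\section{\large \textbf{Compatible fillings}}

A \textit{virtual quandle} is a quandle with a chosen automorphism $S$. The strong
compatibility condition of \cite{CN} requires a weight $\phi$ on pairs of colors
to satisfy $\phi(S(a),S(b))=\phi(a,b)$. In (\ref{eq:prod}), the entry $v_j$
applies the automorphism $S=\tr v_j$ to everything in $u$. We impose
a similar condition on chains, for all of these automorphisms together.

\begin{definition}\textup{
A function $h:W\to C_2(W)$ is \textit{compatible} if $h(w\tr y)=h(w)\tr y$ for all
$w\in W$ and $y\in X$. We then define $\widehat h:C_n(W)\to C_{n+1}(W)$ by
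\[\widehat h\big((w)\cdot\mathbf{v}\big)=h(w)\cdot\mathbf{v}.\]}
\end{definition}

\begin{lemma}\label{lem:slide}
If $h$ is compatible, then
\[(\partial\widehat h+\widehat h\partial)\big((w)\cdot\mathbf{v}\big)
=(\partial h(w))\cdot\mathbf{v}.\]
\end{lemma}

\begin{proof}
Equation (\ref{eq:prod}) with $u=h(w)$ and $k=2$ gives
\[\partial\widehat h\big((w)\cdot\mathbf{v}\big)=(\partial h(w))\cdot\mathbf{v}
+\sum_j(-1)^j\left(h(w)\cdot d_j^0\mathbf{v}
-(h(w)\tr v_j)\cdot d_j^1\mathbf{v}\right).\]
With $u=(w)$ and $k=1$ it gives
\[\widehat h\partial\big((w)\cdot\mathbf{v}\big)
=-\sum_j(-1)^j\left(h(w)\cdot d_j^0\mathbf{v}
-h(w\tr v_j)\cdot d_j^1\mathbf{v}\right).\]
The two sums cancel by compatibility.
\end{proof}

\begin{definition}\textup{
Let $N$ be a positive integer. An \textit{$N$-filling} of $W$ is a compatible
function $h:W\to C_2(W)$ such that the $1$-chain
\[c_{[w]}=N\,(w)-\partial h(w)\]
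depends only on the orbit of $w$.}
\end{definition}

Each $c_{[w]}$ is invariant under $G_W$, since compatibility gives
$c_{[w]}\tr y=c_{[w\tr y]}$. Fillings can be produced by averaging over the inner
automorphisms, a device which is used in \cite{EG} with rational coefficients.

\begin{proposition}\label{prop:exist}
Every $X$-set $W$ has a $|G_W|$-filling.
\end{proposition}

\begin{proof}
We define $h$ on one orbit $o$ at a time. Choose $w_0\in o$, and let $m$ be the
order of its stabilizer, so that $m|o|=|G_W|$. As $G_W$ is finite, each of its
elements is a product of maps $\tr y$. So by (\ref{eq:two}), for each $v\in o$
there is a chain $k_v\in C_2(W)$ with $\partial k_v=(w_0)-(v)$. For $w\in o$ put
\[h(w)=\sum_{g\in G_W,\ w_0g=w}\ \ \sum_{v\in o}k_v\,g.\]
Then $h(wg')=h(w)g'$ for all $g'\in G_W$, so $h$ is compatible. Moreover
\[\partial h(w)=\sum_{w_0g=w}\ \sum_{v\in o}\big((w)-(vg)\big)
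=|G_W|\,(w)-m\sum_{v\in o}(v).\]
\end{proof}

Let $\Z[O_W]$ be the free abelian group on $O_W$, and give $\Z[O_W]\otimes C_*$
the boundary map $1\otimes\partial$. Given an $N$-filling, define
\[\begin{array}{ll}
\psi:C_n(W)\to\Z[O_W]\otimes C_{n-1},\qquad&
\psi\big((w)\cdot\mathbf{v}\big)=[w]\otimes\mathbf{v},\\[4pt]
\sigma:\Z[O_W]\otimes C_{n-1}\to C_n(W),&
\sigma(o\otimes\mathbf{v})=c_o\cdot\mathbf{v}.
\end{array}\]
By (\ref{eq:prod}) with $k=1$, both maps anticommute with $\partial$. For $\psi$
this is because $[w\tr y]=[w]$, and for $\sigma$ it is because $c_o$ is
invariant. Hence they induce maps $\psi_*$ and $\sigma_*$ on homology.

\begin{proposition}\label{prop:key}
If $W$ has an $N$-filling, then $Nz=\sigma_*\psi_*z$ for every $n\ge1$ and every
$z\in H_n(W)$. In particular, $N$ annihilates the kernel of $\psi_*$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:slide} says that
$\partial\widehat h+\widehat h\partial=N\cdot\mathrm{Id}-\sigma\psi$.
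\end{proof}

\section{\large \textbf{Annihilating torsion}}

Applying proposition \ref{prop:key} once in each degree shows that a power of $N$
annihilates the torsion, but the exponent grows with the degree. To avoid this
loss we show that $\psi_*$ has a section. This can be done for a class of quandles
somewhat larger than the connected ones.

\begin{definition}\textup{
A quandle $X$ is \textit{uniform} if its orbits are all isomorphic as
$\Inn(X)$-sets.}
\end{definition}

Connected quandles are uniform, and so are trivial quandles, those with
$x\tr y=x$. If $(X,S)$ is a virtual quandle in which $S$ commutes with $\Inn(X)$
and permutes the orbits transitively, then $X$ is uniform.

\begin{theorem}\label{thm:main}
Let $X$ be a uniform quandle with $r$ orbits which has an $N$-filling. Then for
every $n\ge0$,
\[H_n^R(X)\cong\Z^{r^n}\oplus T_n\qquad\mbox{with}\qquad N\,T_n=0.\]
The torsion of $H_n^Q(X)$ is also annihilated by $N$.
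\end{theorem}

\begin{proof}
For each orbit $o$, choose a point $x_o\in o$ and an $\Inn(X)$-equivariant map
$f_o:X\to o$. Such maps exist because $X$ is uniform. The function
$g_o(y)=(f_o(y),y)$ is compatible. Since
\[f_o(y)\tr y=f_o(y\tr y)=f_o(y),\]
equation (\ref{eq:two}) gives $\partial g_o(y)=0$. By lemma \ref{lem:slide},
$\widehat{g_o}$ anticommutes with $\partial$.

Define $s:\Z[O_X]\otimes C_{n-1}\to C_n$ by
\[s(o\otimes\mathbf{v})=\widehat{g_o}(\mathbf{v})=(f_o(v_1),v_1,\dots,v_{n-1})\]
for $n\ge2$. For $n=1$, let $s$ send $o$ tensored with the empty tuple to
$(x_o)$. Since $\partial$ vanishes on $C_0$ and $C_1$, the map $s$ anticommutes
with $\partial$ in all degrees. The first entry of $s(o\otimes\mathbf{v})$ lies
in $o$, so $\psi s=\mathrm{Id}$. Hence for $n\ge1$,
\begin{equation}\label{eq:split}
H_n^R(X)=\ker\psi_*\ \oplus\ s_*\big(\Z[O_X]\otimes H_{n-1}^R(X)\big)
\cong\ker\psi_*\oplus H_{n-1}^R(X)^r.
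\end{equation}
The first summand is annihilated by $N$, by proposition \ref{prop:key}. The claim
about rack homology now follows by induction from $H_0^R(X)=\Z$. The claim about
quandle homology follows from theorem \ref{thm:LN}.
\end{proof}

\begin{remark}\textup{
For a connected quandle we may take $f_o=\mathrm{Id}$. Then $s$ repeats the first
entry of a tuple, an operation familiar from \cite{LN,NP2,C}. Maps which repeat an
entry or sum over all values of an entry are also the ingredients of the
homotopies in \cite{PY1,PY2}. The new point here is that once $\psi$ is split, a
single compatible homotopy on the first entry is enough.}
\end{remark}

Together with proposition \ref{prop:exist}, this gives our main result.

\begin{corollary}\label{cor:main}
If $X$ is a finite connected quandle, or more generally a finite uniform quandle,
then $|\Inn(X)|$ annihilates the torsion subgroups of $H_n^R(X)$ and $H_n^Q(X)$
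for all $n$.
\end{corollary}

For cocycle invariants, the consequence is that one finite coefficient group
serves in all dimensions.

\begin{corollary}
Let $X$ be connected, let $N=|\Inn(X)|$ and let $n\ge2$. Then $N$ annihilates
$H_n^Q(X)$, and it annihilates $H^n_Q(X;A)$ for every abelian group $A$. Every
quandle $n$-cocycle with values in $\mathbb{C}^\times$ is cohomologous to one
whose values are $N$th roots of unity.
\end{corollary}

\begin{proof}
Take $f_o=\mathrm{Id}$ in (\ref{eq:split}). The free summand of $H_n^R(X)$ is then
generated by $(x_o,\dots,x_o)$, which is degenerate. So $N$ annihilates
$H_n^Q(X)$ by theorem \ref{thm:LN}. As $H_1^Q(X)=\Z$, the statement about
cohomology follows from the split universal coefficient sequence. Finally, if
$\phi$ is a cocycle with values in $\mathbb{C}^\times$, then $\phi^N=\delta\theta$
for some quandle cochain $\theta$. Choose a quandle cochain $\eta$ with
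$\eta^N=\theta$, and replace $\phi$ by $\phi/\delta\eta$.
\end{proof}

The same method applies when the first entry lies in another $X$-set, as it does
for colorings of the regions of a diagram.

\begin{corollary}\label{cor:coeff}
If $X$ is uniform and $W$ is an $X$-set, then $|G_W|\cdot|\Inn(X)|$ annihilates
the torsion of $H_n(W)$ for all $n$.
\end{corollary}

\begin{proof}
If $z$ is a torsion class, then so is $\psi_*z\in\Z[O_W]\otimes H_{n-1}^R(X)$.
Hence $|\Inn(X)|\,\psi_*z=0$ by corollary \ref{cor:main}. By propositions
\ref{prop:exist} and \ref{prop:key}, $|G_W|\,z=\sigma_*\psi_*z$.
\end{proof}

When $\Inn(X)$ is large, a better filling can often be found by linear algebra.
Let $L:C_1\to C_1$ be given by
\[L(x)=\sum_{y\in X}\big((x)-(x\tr y)\big).\]

\begin{proposition}\label{prop:spec}
If $X$ is connected, then the minimal polynomial of $L$ has the form $t\,q(t)$
with $q\in\Z[t]$ and $q(0)\neq0$. The torsion of $H_n^R(X)$ and $H_n^Q(X)$ is
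annihilated by $q(0)$ for all $n$.
\end{proposition}

\begin{proof}
The matrix of $\mathrm{Id}-|X|^{-1}L$ is doubly stochastic, and it is irreducible
because $X$ is connected. By the Perron-Frobenius theorem, $0$ is a simple
eigenvalue of $L$, with eigenvector $e=\sum_x(x)$. This proves the first
statement.

Since $L\,q(L)=0$, each chain $q(L)(x)$ is a multiple of $e$. As $L$ commutes with
the transitive group $\Inn(X)$, this multiple does not depend on $x$. Now
$h_0(x)=\sum_y(x,y)$ is compatible and $\partial h_0=L$. Write
$q(t)=q(0)-t\,\rho(t)$, extend $h_0$ linearly, and let $h(x)=h_0(\rho(L)(x))$.
Then $h$ is compatible and
\[q(0)\,(x)-\partial h(x)=q(L)(x).\]
So one of $\pm h$ is a $|q(0)|$-filling, and theorem \ref{thm:main} applies.
\end{proof}

\section{\large \textbf{Yang-Baxter homology}}

The homology of a biquandle can be viewed as the homology of a quandle in which
each face is twisted by an automorphism. We use this to carry the bound over to
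biquandles. Our notation is equivalent to that of \cite{EN}.

\begin{definition}\textup{
A finite \textit{biquandle} is a finite set $X$ with two families of permutations
$U_y$ and $S_y$, $y\in X$, such that $xU_x=xS_x$ for all $x$, the map
$(x,y)\mapsto(yS_x,xU_y)$ is a bijection of $X\times X$, and
\[U_yU_{zU_y}=U_zU_{yS_z},\qquad U_yS_{zU_y}=S_zU_{yS_z},\qquad
S_yS_{zS_y}=S_zS_{yU_z}.\]}
\end{definition}

Put $R_y=U_yS_y^{-1}$ and $x\tr y=xR_y$. The third identity, with $y$ and $z$
exchanged, reduces the second to $R_yS_z=S_zR_{yS_z}$. The first then reduces to
$R_yR_{z\tr y}=R_zR_y$. Thus $(X,\tr)$ is a quandle, the \textit{derived quandle},
and each $S_z$ is an automorphism of it. This description of biquandles is well
known; see \cite{H}.

The Yang-Baxter complex $C_*^{YB}$ has the same chain groups as $C_*$,with boundary map
\[\partial^{YB}\mathbf{x}=\sum_{i=1}^n(-1)^i
\left(d_i^0\mathbf{x}-(d_i^1\mathbf{x})S_{x_i}\right).\]
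Here $d_i^1$ is formed in the derived quandle, and $S_{x_i}$ acts on all entries.
By \cite{LV}, this is isomorphic to the complex of \cite{CES}.

Every virtual quandle $(X,S)$ gives a biquandle with $S_y=S$ for all $y$. If the
quandle is trivial, the substitution $x_j\mapsto x_jS^{-j}$ identifies the
unreduced $S$-complex of \cite{CN} with this Yang-Baxter complex, up to the sign
of the boundary map.

Let $\Lambda$ be the permutation group generated by the $S_y$.

\begin{lemma}
The rule $\lambda\tr y=\lambda S_{y\lambda}$ makes $\Lambda$ into an $X$-set for
the derived quandle.
\end{lemma}

\begin{proof}
The map $D(x)=xS_x$ is injective, because the bijection in the definition of a
biquandle sends $(x,x)$ to $(D(x),D(x))$. Since $y(\lambda\tr y)=D(y\lambda)$, the
element $\lambda\tr y$ determines $y\lambda$, and hence determines $\lambda$. So
$\tr y$ permutes the finite set $\Lambda$.

Put $y'=y\lambda$ and $z'=z\lambda$. As $\lambda$ is an automorphism of the
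derived quandle,
\[(\lambda\tr y)\tr z=\lambda S_{y'}S_{z'S_{y'}},\qquad
(\lambda\tr z)\tr(y\tr z)=\lambda S_{z'}S_{y'U_{z'}}.\]
These agree by the third biquandle identity.
\end{proof}

\begin{theorem}
Let $X$ be a finite biquandle whose derived quandle is uniform. Then the torsion
of $H_n^{YB}(X)$ is annihilated by
$|\Lambda|\cdot|G_\Lambda|\cdot|\Inn(X,\tr)|$ for all $n$.
\end{theorem}

\begin{proof}
Define $\pi:C_{n+1}(\Lambda)\to C_n^{YB}$ and
$\tau:C_n^{YB}\to C_{n+1}(\Lambda)$ by
\[\pi\big((\lambda)\cdot\mathbf{y}\big)=\mathbf{y}\lambda,\qquad
\tau(\mathbf{x})=\sum_{\lambda\in\Lambda}(\lambda)\cdot\mathbf{x}\lambda^{-1}.\]
If $\mathbf{y}\lambda=\mathbf{x}$, then
\[d_{i+1}^1\big((\lambda)\cdot\mathbf{y}\big)
=(\mu)\cdot\big((d_i^1\mathbf{x})S_{x_i}\big)\mu^{-1},
\qquad\mbox{where }\mu=\lambda S_{x_i}.\]
For fixed $\mathbf{x}$, as $\lambda$ runs through $\Lambda$ so does $\mu$.
Together with the evident formula for $d_{i+1}^0$, this shows that $\pi$ and
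$\tau$ anticommute with the boundary maps. Also
$\pi\tau=|\Lambda|\cdot\mathrm{Id}$.

If $z$ is a torsion class, then $|G_\Lambda|\cdot|\Inn(X,\tr)|$ annihilates
$\tau_*z$ by corollary \ref{cor:coeff}. Applying $\pi_*$ completes the proof.
\end{proof}

The hypothesis holds, for instance, whenever the derived quandle is connected or
trivial.

\section{\large \textbf{Examples}}

We begin with three applications of proposition \ref{prop:spec}.

\begin{example}\textup{
Suppose that $X$ is a \textit{quasigroup} quandle, so that $y\mapsto x\tr y$ is a
bijection for each $x$. Then $L(x)=|X|\,(x)-e$. For $|X|>1$ we get $q(t)=t-|X|$,
which recovers the theorem of \cite{PY1}.}
\end{example}

\begin{example}\textup{
Let $X$ be the quandle of transpositions in the symmetric group on $m\ge4$
letters, under conjugation. Then $L$ is the Laplacian of the graph on $2$-element
subsets in which two subsets are adjacent when they share one element. Its
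eigenvalues are $0$, $m$ and $2m-2$. So the torsion is annihilated by $2m(m-1)$ in
all degrees, although $|\Inn(X)|=m!$.}
\end{example}

\begin{example}\textup{
Let $X$ be the quandle of $4$-cycles in the symmetric group on four letters, so
that $|X|=6$ and $|\Inn(X)|=24$. Here $L$ is the Laplacian of the octahedron, with
eigenvalues $0$, $4$ and $6$. Corollary \ref{cor:main} and proposition
\ref{prop:spec} both give the bound $24$. Since $H_3^Q(X)\cong\Z_{24}$
\cite{CKS}, both are sharp.}
\end{example}

We now show that some hypothesis on the orbits is necessary. Let $p$ be an odd
prime. The dihedral group of order $2p$ consists of the maps
$x:i\mapsto\epsilon_xi+t_x$ of $\Z_p$ with $\epsilon_x=\pm1$. Let $X_p$ consist of
the $p$ reflections and the translations $a$ and $b$ by $1$ and $-1$, with
$x\tr y=y^{-1}xy$. This quandle has $p+2$ elements and two orbits, and
$|\Inn(X_p)|=2p$.

\begin{proposition}\label{prop:counter}
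Both $H_3^R(X_p)$ and $H_3^Q(X_p)$ contain a torsion element whose order is
divisible by $p^2$. Hence neither $|\Inn(X_p)|$ nor $|X_p|!$ annihilates their
torsion.
\end{proposition}

\begin{proof}
Fix a reflection $w_0$. For $x,y\in\{a,b\}$ the chain $\partial(w_0,x,y)$ is
antisymmetric in $x$ and $y$, so
\[\zeta=(w_0,a,b)+(w_0,b,a)-(w_0,a,a)-(w_0,b,b)\]
is a cycle. We have $\psi\zeta=[w_0]\otimes\zeta'$, where
$\zeta'=(a,b)+(b,a)-(a,a)-(b,b)$, and $\psi\zeta'=0$. By propositions
\ref{prop:exist} and \ref{prop:key}, applied first to $\zeta'$ and then to
$\zeta$, the class of $\zeta$ is annihilated by $(2p)^2$. It remains to find a
quandle cocycle with values in $\mathbb{Q}/\Z$ whose value on $\zeta$ has order
$p^2$.

Represent each $t_x$ by an integer, with $t_a=1$ and $t_b=-1$. We have
$\epsilon_{x\tr y}=\epsilon_x$, and the formula for conjugation shows that
\[u(x,y)=\frac{\epsilon_yt_x+(1-\epsilon_x)t_y-t_{x\tr y}}{p}\]
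is an integer. It vanishes when $x=y$ and when $x$ is a translation. In
particular,
\begin{equation}\label{eq:sign}
\epsilon_y\,u(y,z)=-u(y,z)\qquad\mbox{for all }y,z.
\end{equation}
Substituting the definition and using self-distributivity, we also obtain
\begin{equation}\label{eq:u}
\epsilon_zu(x,y)+u(x\tr y,z)
=\epsilon_yu(x,z)+(1-\epsilon_x)u(y,z)+u(x\tr z,y\tr z).
\end{equation}

For a reflection $w$ with fixed point $i_w\in\Z_p$, put
$f(w,x)=(1-\epsilon_x)i_w-t_x\in\Z_p$. This is $i_w$ minus its image under $x$,
and that image is $i_{w\tr x}$. Therefore
\[f(w\tr y,x\tr y)=\epsilon_yf(w,x),\qquad
f(w,y)-f(w\tr x,y)=(1-\epsilon_y)f(w,x).\]

Define two cochains with values in $\mathbb{Q}/\Z$. Both vanish when $w$ is a
translation, and when $w$ is a reflection we set
\[\phi_1(w,x,y)=\frac{\epsilon_yf(w,x)u(x,y)}{p},\qquad
\phi_2(w,x,y)=\left\{\begin{array}{ll}
\epsilon_yt_xt_y/p^2&\mbox{if }x\in\{a,b\},\\
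0&\mbox{otherwise.}\end{array}\right.\]
On triples of reflections, $\phi_1$ is a form of Mochizuki's cocycle \cite{M}.

Since $\partial$ preserves the orbit of the first entry, we need only compute
coboundaries when $w$ is a reflection. They are given by
\begin{eqnarray*}
\delta\phi(w,x,y,z)&=&\phi(w,y,z)-\phi(w\tr x,y,z)\\
&&-\phi(w,x,z)+\phi(w\tr y,x\tr y,z)+\phi(w,x,y)-\phi(w\tr z,x\tr z,y\tr z).
\end{eqnarray*}
For $\phi_1$, the first line equals $(1-\epsilon_y)\epsilon_zf(w,x)u(y,z)/p$. By
(\ref{eq:u}), the second line equals
$(1-\epsilon_x)\epsilon_y\epsilon_zf(w,x)u(y,z)/p$. Using (\ref{eq:sign}), we get
\[\delta\phi_1(w,x,y,z)=\frac{(1+\epsilon_x)\epsilon_zf(w,x)u(y,z)}{p}.\]
This is zero if $x$ is a reflection, and it is $-2\epsilon_zt_xu(y,z)/p$ if $x$ is
a translation.

For $\phi_2$, the first line vanishes. The second line vanishes if $x$ is a
reflection. If $x$ is a translation, then $t_{x\tr y}=\epsilon_yt_x$ as integers,
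and the second line equals
\[\frac{\epsilon_y\epsilon_zt_x
\big(\epsilon_zt_y+(1-\epsilon_y)t_z-t_{y\tr z}\big)}{p^2}
=\frac{\epsilon_y\epsilon_zt_xu(y,z)}{p}=-\frac{\epsilon_zt_xu(y,z)}{p}.\]
Thus $\phi_1-2\phi_2$ is a cocycle.

Let $\chi(w,x,y)$ be $1$ if $w$ is a reflection and $x,y$ are translations, and
$0$ otherwise. It depends only on the orbits of its arguments, so it is a cocycle.
Hence
\[\phi=\phi_1-2\phi_2+2\chi/p^2\]
is a cocycle. It vanishes on $(w,w,y)$, since $f(w,w)=0$ for a reflection $w$. It
vanishes on $(w,x,x)$, since $u(x,x)=0$ and $\phi_2(w,x,x)=\chi(w,x,x)/p^2$. So
$\phi$ is a quandle cocycle.

Finally, $\phi_1(\zeta)=\chi(\zeta)=0$ and $\phi_2(\zeta)=-4/p^2$. Hence
$\phi(\zeta)=8/p^2$, which has order $p^2$. The last assertion holds because
neither $2p$ nor $(p+2)!$ is divisible by $p^2$.
\end{proof}

For $p=3$, this is the quandle of the five nontrivial permutations of three
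letters. Its inner automorphism group has order $6$, and its third homology has
an element of order $9$.

\section{\large \textbf{Questions for future research}}

We end with some problems which our argument leaves open.

Does every finite quandle have a single integer which annihilates its torsion in
all degrees? Proposition \ref{prop:key} holds in this generality, but our section
of $\psi$ uses uniformity. The dihedral quandles of order divisible by four are a
natural family to consider. The same question can be asked of connected racks,
for which repeating the first entry need not commute with the boundary map, even
up to sign.

For a connected quandle, theorem \ref{thm:main} shows that the exponent of the
total torsion divides every $N$ for which an $N$-filling exists. When is it equal
to the least such $N$? In what degree is the exponent first attained?

The bound in section 5 comes from passing to a finite cover, and we do not expect
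it to be sharp. Is there a filling argument which works directly in the
Yang-Baxter complex? If so, does it apply to every finite biquandle on which the
maps $U_y$ and $S_y$ together act transitively?

\end{document}
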